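# Freezing of Vibrational Energy in Hamiltonian Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, in the setting of the Boltzmann–Jeans conjecture, a Hamiltonian gas of fixed density in which every molecule carries an oscillator of large frequency $\omega$. We show that vibrations and translations need a time at least $\exp(c\,\omega^{2/3})$ to exchange energy, with $c$ independent of the number of molecules. This holds for equilibrium fluctuations in any dimension, and for suitably prepared states with two different temperatures in dimension at most three. The exponent $2/3$ is the one predicted by Landau and Teller, and we prove that it is exact for the force spectrum entering their formula.

## 1 Introduction

This paper is about a classical gas whose molecules can vibrate. The dynamics is Hamiltonian, with no noise and no kinetic limit. We ask how long collisions take to move energy between the vibrations and the translations. Our main result is a lower bound on this time which is a stretched exponential in the frequency and is uniform in the size of the system.

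The question goes back to Boltzmann [1] and Jeans [2]. They proposed that stiff degrees of freedom are missing from measured specific heats because they relax too slowly. Landau and Teller [3] averaged the energy exchanged in one collision over a Maxwell distribution and found a relaxation time $\exp(c\,\omega^{2/3})$.

We begin with what is known for finite systems. Benettin, Galgani and Giorgilli [4] proved freezing for exponentially long times by Nekhoroshev's methods. Their constants deteriorate with the number of molecules, so the thermodynamic limit was left open. Bambusi and Giorgilli [5] allow infinitely many degrees of freedom, but at finite total energy. The single collision is analyzed in [6], and a gas modeled by independent collisions in [7].

At positive energy density, the closest results concern lattices. Carati [8] proposed to measure adiabatic invariants in $L^2$ of the Gibbs measure, as we also do. This led to stretched exponential times for the cold, weakly coupled Klein–Gordon chain [9], and to polynomial times for the optical branch of a diatomic chain [10] and for rotor chains [11]. Exponential times are known for lattice spins with bounded interactions [12, 13]. In a gas, neighbors change, and neither their number nor their speed is bounded. To our knowledge, no superpolynomial bound uniform in the number of molecules was available.

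Our starting point is the work of Cuneo, Eckmann and Wayne [14] on a fast rotator in a damped chain. They use a high frequency in place of a small coupling and remove the oscillating interactions by finitely many Lie transformations. They follow how far each order reaches, and use non-degeneracy to show that the remaining transfer does not vanish. We apply this scheme to all the oscillators of the gas at once, and carry it to an order proportional to $\omega^{2/3}$.

Out of equilibrium, we must also control how fast a disturbance travels. This is the difficulty met in constructing infinite dynamics [15]. In three dimensions Caglioti, Marchioro and Pulvirenti [16] overcame it by using that fast particles interact only briefly. We need a form of this second decoupling which is polynomial in time, and prove it in the Appendix.

## 2 Model and statement of results

The molecules move on the torus $\mathbb T=(\mathbb R/L\mathbb Z)^d$, $L\ge1$, of volume $|\mathbb T|$. A molecule $y=(x,v,\xi,p)$ has a position $x$, a velocity $v$, and an oscillator $(\xi,p)\in\mathbb R^2$. For a configuration $\gamma$ of $N$ molecules,

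$$
H=\frac12\sum_i|v_i|^2+E+V,\qquad E=\frac12\sum_i(p_i^2+\omega^2\xi_i^2),\qquad V=\sum_{i<j}U_{ij},
$$

where $U_{ij}=\sum_{k\in\mathbb Z^d}U(x_i-x_j+Lk,\xi_i,\xi_j)$.

**Assumption 2.1.** The function $U(x,\xi,\xi')=U(-x,\xi',\xi)$ is non-negative. For some $\sigma_0\in(0,1]$ and $\kappa>0$, it is holomorphic where all imaginary parts are smaller than $4\sigma_0$ in modulus, and there $|U|\le Ce^{-4\kappa|\mathrm{Re}\,x|}$.

**Assumption 2.2.** For real arguments, $U\ge c>0$ when $|x|\le c$, and $|\partial_\xi U|\le C(1+\xi^2)^{-1}e^{-4\kappa|x|}$.

Assumption 2.1 is always in force. If $r_{ij}$ is the distance on $\mathbb T$, it implies that $U_{ij}$ and its first two derivatives are bounded by $Ce^{-3\kappa r_{ij}}$, also for imaginary parts up to $2\sigma_0$.

We fix an activity $z$ and temperatures $T,T'$, all positive. The constants $c,C$ may depend on $d,U,z,T,T'$, but never on $L$ or $\omega$. We take $\omega$ larger than such a constant.

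**Definition 2.3.** Let $\alpha(dy)$ be $z\,dx$ times the centered Gaussian law under which the components of $v$ have variance $T$, and $p$ and $\omega\xi$ have variance $T'$, all independently. Let $\nu_{T'}$ be the probability measure with density proportional to $e^{-V/T}$ with respect to the Poisson process of intensity $\alpha$.

Thus $\nu_T$ is the grand canonical Gibbs measure, which is invariant. Our first result concerns its fluctuations.

**Theorem 2.4.** *Let $d\ge1$ and $z\int\sup_{\xi,\xi'}U\,dx\le T/2$. Under $\nu_T$ we have $\operatorname{Var}(E-TN)\ge c|\mathbb T|$, while for all $t$,*

$$
\|E(t)-E(0)\|_{L^2}\le C|\mathbb T|^{1/2}\Big(\omega^{-1}+|t|\,e^{-c\,\omega^{2/3}}\Big).
$$

So the normalized autocorrelation of $E-TN$ stays above $1-C\omega^{-2}$ up to a time $\exp(c\,\omega^{2/3})$, in every volume.

The second result concerns a macroscopic temperature difference. The *two-temperature state* $\mu_L$ is defined in Section 7. In cubes of side up to $\exp(c\,\omega^{2/3})$ it is $\nu_{T'}$ with a correction of relative entropy $O(1/\omega)$ per unit volume. Larger tori are filled with independent cubes.

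**Theorem 2.5.** *Let $d\le3$, let $z,T,T'$ be arbitrary, and let Assumption 2.2 hold. The mean density of $\mu_L$ is at least $c$. Let $\psi(v,p)$ be $1$-Lipschitz with $|\psi|\le1$, and let $\bar\psi$ be its Gaussian average with variances $T$ and $T'$. Starting from $\mu_L$, for $0\le t\le\exp(c\,\omega^{2/3})$,*

$$
\mathbb E\,\Big|\frac1{|\mathbb T|}\sum_i\big(\psi(v_i(t),p_i(t))-\bar\psi\big)\Big|\le C\big(\omega^{-1/2}+|\mathbb T|^{-1/2}\big).
$$

For the third result, set all $\xi_i$ to zero and consider the resulting gas in equilibrium at activity $z$ and temperature $T$. Let $W=\partial_\xi U(\cdot,0,0)$, with periodization $W_L$. Up to a sign, the force on oscillator $i$ is $f_i=\sum_{j\ne i}W_L(x_i-x_j)$. Its spectrum is the measure $\Gamma$ on $[0,\infty)$ given by

$$
|\mathbb T|^{-1}\,\mathbb E\sum_if_i(0)f_i(t)=\int\cos(\omega't)\,\Gamma(d\omega').
$$

In the Landau–Teller approximation, the relaxation rate is proportional to the density of $\Gamma$ at $\omega$.

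**Theorem 2.6.** *Suppose that the Fourier transform of $W$ satisfies $|\hat W(k)|\ge ce^{-C|k|}$. Then, for any $d$ and $z$,*

$$
e^{-C\omega^{2/3}}\le\Gamma([\omega,\infty))\le e^{-c\,\omega^{2/3}} .
$$

**Remark 2.7.** All the hypotheses on $U$ hold for $U=(3+\tanh\xi+\tanh\xi')\prod_{a=1}^d\operatorname{sech}x^a$.

**Remark 2.8.** Theorem 2.6 concerns the force spectrum only. We do not prove that the full dynamics eventually relaxes. Nor do we prove Theorem 2.5 for the uncorrected state $\nu_{T'}$, or for singular potentials.

## 3 Phenomenology

This section is heuristic and is not used in the proofs.

Suppose that near some molecule the speeds are at most $M$, and each molecule has at most $M^2$ neighbors. The translational motion then has frequencies of order $M$. After $n$ averaging steps, the remaining coupling to the oscillators should be of order $(CnM/\omega)^n$.

In a large gas, $M$ is huge somewhere, so no uniform estimate of this kind is useful. Locally, however, $M$ has Gaussian tails, and its $n$-th moment is dominated by $M\approx\sqrt n$. The remainder becomes $(Cn^{3/2}/\omega)^n$, which is smallest for $n\approx\omega^{2/3}$. The task is therefore to show that only the local value of $M$ matters.

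## 4 Notation and tools

### 4.1 Tame measures

We write $w=(v,p,\omega\xi)$ and

$$
m_i=\sum_je^{-\kappa r_{ij}},\qquad M(\gamma)^2=1+\max_i\big(|w_i|^2+m_i\big),\qquad D_yf(\gamma)=f(\gamma\cup y)-f(\gamma).
$$

The function $M$ increases with $\gamma$. Given $y$, let $\gamma_k$ be the part of $\gamma$ at distance less than $k+1$ from $y$, and let $M_k=M(\gamma_k\cup y)$.

A probability measure is *$b$-tame* if its density $\mathsf p$ with respect to the Poisson process satisfies $\mathsf p(\gamma\cup y)\le b\,\mathsf p(\gamma)$. Since $U\ge0$, the measure $\nu_{T'}$ is $1$-tame. With $\mathsf r_y=\mathsf p(\gamma\cup y)/\mathsf p(\gamma)\le b$, Mecke's formula reads

$$
\mathbb E\sum_{y\in\gamma}f(y,\gamma\setminus y)=\int\mathbb E\big[\mathsf r_yf(y,\gamma)\big]\,\alpha(dy).\tag{4.1}
$$

For functions of $(y,\gamma)$ we use the norm $[f]$ defined by $[f]^2=|\mathbb T|^{-1}\int\mathbb Ef^2\,\alpha(dy)$.

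**Lemma 4.1.** *For a $b$-tame measure, with constants depending on $b$, and for all $j,A\ge1$,*

$$
[M_k^j]^2\le(Cj)^j(1+k)^d,\qquad \mathbb P(M>A)\le C|\mathbb T|e^{-cA^2}.
$$

*Proof.* Iterating (4.1) gives $\mathbb E\prod_{y\in\gamma}(1+f(y))\le\exp(b\int f\,d\alpha)$ for $f\ge0$. Hence $\mathbb E\exp\sum_je^{-\kappa\,\mathrm{dist}(x,x_j)}\le C$ for each $x$. By (4.1) and the Gaussian tails of $w$,

$$
\mathbb E\sum_{x_i\in B}e^{c(|w_i|^2+m_i)}\le C|B|\qquad(B\subset\mathbb T).
$$

Adding $y$ raises each $m_i$ by at most one. Bounding the maximum by the sum gives both claims. ∎

### 4.2 The Poincaré inequality

We use the spectral gap estimate of [17, 18]. For a Gibbs point process with pair potential $\phi\ge0$ and $\delta=\sup_y\int(1-e^{-\phi(y,y')})\,\alpha(dy')<1$, it states that

$$
(1-\delta)\operatorname{Var}f\le\mathcal E(f):=\mathbb E\int\mathsf r_y(D_yf)^2\,\alpha(dy).
$$

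The internal variables do not affect its proof. Indeed, let $\mathcal L$ be the birth and death generator associated with $\mathcal E$, whose kernel consists of the constants. Formula (4.1) gives

$$
\|\mathcal Lf\|^2=\mathcal E(f)+\mathbb E\iint\mathsf r_y\mathsf r_{y'}\Big(e^{-\phi}(D_yD_{y'}f)^2+(1-e^{-\phi})D_yf\,D_{y'}f\Big)d\alpha\,d\alpha\ge(1-\delta)\mathcal E(f).
$$

In the setting of Theorem 2.4 we have $\delta\le1/2$, and so

$$
\operatorname{Var}f\le2|\mathbb T|\,[D_yf]^2.\tag{4.2}
$$

### 4.3 Lie series

We write $H=\omega K+F$, where $K=E/\omega$ and $F=\frac12\sum|v_i|^2+V$. Our conventions are $\dot f=\{f,H\}$ and $\mathrm{ad}_\chi f=\{f,\chi\}$. With $\zeta=p/\omega$, the flow $\mathcal R_\vartheta$ of $K$ rotates each plane $(\xi_i,\zeta_i)$ by the angle $\vartheta$. Set

$$
\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\circ\mathcal R_\vartheta\,d\vartheta,\qquad Qf=\frac1{2\pi}\int_0^{2\pi}(\vartheta-\pi)f\circ\mathcal R_\vartheta\,d\vartheta .
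$$

Integration by parts gives $\{K,Qf\}=\langle f\rangle-f$.

Now fix a real configuration $\gamma\cup y$, with positions $x_i^0$, velocities $v_i^0$, distances $r^0_{ij}$ and $M=M(\gamma\cup y)$. We introduce two kinds of parameters into $F$:

- Each $U_{ij}$ is multiplied by a complex constant $q_{ij}$. We call $q$ *admissible* if $|q_{ij}|\le e^{\kappa(r^0_{ij}+1)}$.
- The interactions of $y$ are further multiplied by $\epsilon\in[0,1]$.

For $\sigma\le\sigma_0$, let $\mathcal D_\sigma$ be the complex domain

$$
|x_i-x_i^0|<\sigma,\qquad|v_i-v_i^0|<\sigma M,\qquad|\mathrm{Im}(\xi_i,\zeta_i)|<\sigma\qquad\text{for all }i .
$$

We measure a function through its Hamiltonian vector field, one molecule at a time:

$$
\|f\|_\sigma=\sup_{\mathcal D_\sigma,\ \epsilon,\ i}\max\Big(|\nabla_{v_i}f|,\ \frac{|\nabla_{x_i}f|}M,\ \frac{|\nabla_{\xi_i,\zeta_i}f|}\omega,\ \frac{|\partial_\epsilon f|}M\Big).
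$$

This seminorm is invariant under $\mathcal R_\vartheta$. Thus $\|\langle f\rangle\|_\sigma\le\|f\|_\sigma$ and $\|Qf\|_\sigma\le2\|f\|_\sigma$. For admissible $q$, Assumption 2.1 gives

$$
\|F\|_{\sigma_0}\le\Omega:=C(M+M^2/\omega),\tag{4.3}
$$

where we take $C\ge1$.

**Lemma 4.2.** *For $0<\delta<\sigma$ and $l\ge1$, whatever the number of molecules,*

$$
\frac1{l!}\|\mathrm{ad}_\chi^lf\|_{\sigma-\delta}\le\big(6\|\chi\|_\sigma/\delta\big)^l\|f\|_\sigma .
$$

*Proof.* For any first derivative, $\partial\{f,\chi\}=\{\partial f,\chi\}-\{\partial\chi,f\}$. The first term is the derivative of $\partial f$ along the vector field $X_\chi$. A point of $\mathcal D_{\sigma-\delta}$ stays in $\mathcal D_\sigma$ when translated by $\tau X_\chi$ with $|\tau|<\delta/\|\chi\|_\sigma$. The second term is similar. Cauchy's estimate in $\tau$ gives $\|\{f,\chi\}\|_{\sigma-\delta}\le2\delta^{-1}\|f\|_\sigma\|\chi\|_\sigma$. Apply this $l$ times with $\delta/l$, and use $l^l\le e^l\,l!$. ∎

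## 5 Inductive construction

We work with formal power series in $s$, which will later be $1/\omega$. The iteration is Neishtadt's [19], estimated at the level of vector fields as in [20].

**Proposition 5.1.** *There are functions $K_0=K$, $K_1=V-\langle V\rangle$, $K_2,\dots$, defined on the whole phase space and polynomial in $q$ and $\epsilon$, with the following properties for $j\ge1$.*

(i) $\{K_j,K\}+\{K_{j-1},F\}=0$.

(ii) *$K_j$ is additive over groups of molecules that are not coupled to each other, and vanishes for a single molecule.*

(iii) *For admissible $q$, $\ \|K_j\|_{\sigma_0/2}\le5\Omega\,(Cj\Omega)^{j-1}$.*

*Proof.* Start with $Z_0=0$ and $R_0=sF$. Define $\chi_{i+1}=QR_i$, $Z_{i+1}=Z_i+\langle R_i\rangle$ and

$$
R_{i+1}=\sum_{l\ge1}\mathrm{ad}_{\chi_{i+1}}^l\Big(\frac{Z_i+R_i}{l!}+\frac{\langle R_i\rangle-R_i}{(l+1)!}\Big).
$$

Then $e^{\mathrm{ad}_{\chi_{i+1}}}(K+Z_i+R_i)=K+Z_{i+1}+R_{i+1}$, with $\{Z_i,K\}=0$ and $R_i=O(s^{i+1})$. Since Lie series preserve brackets,

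$$
\tilde K=e^{-\mathrm{ad}_{\chi_1}}\cdots e^{-\mathrm{ad}_{\chi_j}}K\qquad\text{satisfies}\qquad\{\tilde K,K+sF\}=O(s^{j+1}).
$$

Further steps do not change the coefficients of $\tilde K$ up to order $j$. We call them $K_0,\dots,K_j$. This gives (i) and the formula for $K_1$. Each operation is additive over uncoupled groups, and for one molecule all $\chi_i$ vanish. This gives (ii).

For (iii), put $\delta=\sigma_0/(4j)$, $a_0=\delta/1000$ and $s_0=a_0/\Omega$. Give a series $\sum s^lf_l$ the seminorm $\sum s_0^l\|f_l\|_\sigma$, for which Lemma 4.2 remains true. We claim that for $i\le j$,

$$
\|R_i\|_{\sigma_0-i\delta}\le2^{-i}a_0.
$$

This holds for $i=0$ by (4.3). If it holds up to $i$, then $\|Z_i+R_i\|\le2a_0$ and $\vartheta_i:=6\|\chi_{i+1}\|/\delta\le0.012\cdot2^{-i}$. Lemma 4.2 gives $\|R_{i+1}\|\le3a_0\vartheta_i/(1-\vartheta_i)\le2^{-i-1}a_0$.

Next apply the $j$ factors in $\tilde K$, losing another $\delta$ each time. Because $\|\{K,\chi_{i+1}\}\|\le2\|R_i\|$, the factor $e^{-\mathrm{ad}_{\chi_{i+1}}}$ maps $K+Y$ to $K+Y'$ with

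$$
\|Y'\|\le(1+2\vartheta_i)\big(\|Y\|+2\|R_i\|\big).
$$

Hence $\|\tilde K-K\|_{\sigma_0/2}\le5a_0$, and $\|K_j\|_{\sigma_0/2}\le5a_0s_0^{-j}$. This is (iii). ∎

## 6 Dynamics after $n$ iterations

We stop at $n=\lfloor\theta\omega^{2/3}\rfloor$, where $\theta$ is a small constant, and define

$$
u=\sum_{j=1}^n\omega^{1-j}K_j,\qquad g=\omega^{1-n}\{K_n,F\}.
$$

By Proposition 5.1(i), on the whole phase space,

$$
\frac d{dt}(E+u)=g.\tag{6.1}
$$

### 6.1 The effect of one molecule

The next lemma replaces the global $M$ by its local values. It uses decoupling parameters, a device familiar from cluster expansions.

**Lemma 6.1.** *Let $f(y,\gamma;q)$ be polynomial in $q$. Suppose that $|f|\le B(M(\gamma\cup y))$ for all admissible $q$, with $B$ increasing. Suppose also that $f$ is unchanged when we delete from $\gamma$ a group of molecules not coupled to the rest of $\gamma\cup y$. Then*

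$$
|f(y,\gamma;1)|\le2\sum_{k\ge0}e^{-\kappa k}B(M_k).
$$

*Proof.* Let $k_i$ be the integer part of the distance from molecule $i$ to $y$. For $k_i\le k_j$ take $q_{ij}=\prod_{k_i<l\le k_j}q_l$. This is admissible if all $|q_l|\le e^\kappa$.

For $k\ge1$ let $\Delta_k=f(y,\gamma_k;q)-f(y,\gamma_{k-1};q)$. If $q_l=0$ for some $l\le k$, all molecules with $k_i\ge l$ can be deleted, and $\Delta_k=0$. So $\Delta_k$ is divisible by $q_1\cdots q_k$. It is bounded by $2B(M_k)$ on the polydisc of radius $e^\kappa$. By the maximum principle, $|\Delta_k|\le2e^{-\kappa k}B(M_k)$ at $q=1$. Sum over $k$ and add $f(y,\gamma_0;1)$. ∎

**Proposition 6.2.** *Given $b$, the following holds if $\theta$ is small enough.*

(i) *If $M(\gamma\cup y)\le\sqrt n$, then $|D_yu|\le1$ and $|D_yg|\le\omega e^{-n}$.*

(ii) *There are functions $\mathcal B_u\ge|D_yu|$ and $\mathcal B_g\ge|D_yg|$, increasing in $\gamma$, such that for every $b$-tame measure*

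$$
[\mathcal B_u]\le C/\omega,\qquad[\mathcal B_g]\le C\omega e^{-n}.
$$

*Proof.* Let $f$ be $K_j$, $j\ge1$, or $\{K_n,F\}$. At $\epsilon=0$ the molecule $y$ is free. By Proposition 5.1(ii), $D_yf=\int_0^1\partial_\epsilon f\,d\epsilon$, so that $|D_yf|\le M\|f\|_{\sigma_0/4}$.

For $K_1$ we do better. The rotation moves each $\xi_i$ by at most $2M/\omega$, and therefore $|D_yK_1|\le CM^3/\omega$. Together with Proposition 5.1(iii) and Lemma 4.2, this gives, for admissible $q$,

$$
|D_yu|\le\frac{CM^3}\omega+\sum_{j=2}^n\omega^{1-j}C^jj^{j-1}\Omega^{j+1},\qquad|D_yg|\le\omega^{1-n}C^nn^{n-1}\Omega^{n+2}.\tag{6.2}
$$

If $M\le\sqrt n$, then $\Omega\le C\sqrt n$. The first bound is then at most $C\theta^{3/2}\sum_{j\ge2}j(C\theta^{3/2})^{j-2}$, and the second is at most $\omega(C\theta^{3/2})^n$. This proves (i).

Let $\mathcal B_u,\mathcal B_g$ be the bounds which Lemma 6.1 produces from (6.2), and let $\Omega_k$ be the value of $\Omega$ at $M_k$. For $1\le j\le n+2$, Lemma 4.1 gives

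$$
[\Omega_k^j]\le C^j\big(j^{j/2}+(j/\omega)^j\big)(1+k)^{d/2}\le C^jj^{j/2}(1+k)^{d/2}.
$$

The sums over $k$ converge, and we obtain

$$
[\mathcal B_u]\le\frac C\omega+\omega\sum_{j=2}^n\Big(\frac{Cj^{3/2}}\omega\Big)^j,\qquad[\mathcal B_g]\le\omega\Big(\frac{Cn^{3/2}}\omega\Big)^n .
$$

Choose $\theta$ so that $Cn^{3/2}/\omega\le1/e$. The terms with $j\ge2$ then contribute at most $C\omega^{-1}\sum_jj^3e^{2-j}$. ∎

### 6.2 Proof of Theorem 2.4

Removing the molecules one at a time and using (6.2) shows that $u,g\in L^2(\nu_T)$. By (4.2) and Proposition 6.2,

$$
\operatorname{Var}u\le C|\mathbb T|\omega^{-2},\qquad\operatorname{Var}g\le C|\mathbb T|\omega^2e^{-2n}.
$$

Stationarity and (6.1) give $\mathbb Eg=0$ and

$$
\|E(t)-E(0)\|_{L^2}\le2(\operatorname{Var}u)^{1/2}+|t|(\operatorname{Var}g)^{1/2}.
$$

This is the stated upper bound.

Given all other variables, the $p_i$ are independent Gaussians, so $\operatorname{Var}(E-TN)\ge T^2\,\mathbb EN/2$. Finally, $\mathbb EN=\int\mathbb E\,\mathsf r_y\,d\alpha\ge c|\mathbb T|$ by Jensen's inequality, since the mean interaction energy of $y$ is bounded. ∎

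## 7 States with two temperatures

Put $\lambda=1/T'-1/T$ and $b=e^{|\lambda|}$, and consider the sets

$$
G=\{M\le\sqrt n\},\qquad G'=\{M\le\sqrt n/2\}.
$$

On $G$, each unit cube contains at most $Cn$ molecules. By Lemma 4.1, there is $c_1\in(0,1/2]$ such that every $b$-tame measure gives the complement of $G'$ probability at most $C|\mathbb T|e^{-c_1n}$. Let $L_*=\exp(c_1n/(2d+2))$.

**Definition 7.1.** For $L\le L_*$, the state $\mu_L$ is the probability measure proportional to $\mathbf 1_G\,e^{-\lambda u}\,\nu_{T'}$. For $L>L_*$, divide $\mathbb T$ into cubes of side $\ell=L/\lceil L/L_*\rceil$ and fill them with independent samples of $\mu_\ell$.

The cubes enter the initial condition only. There are no walls between them.

### 7.1 Volumes up to $L_*^d$

**Proposition 7.2.** *Let $L\le L_*$, in any dimension.*

(i) *The measure $\mu_L$ is $b$-tame and has mean density at least $c$. Its relative entropy satisfies $S(\mu_L|\nu_{T'})\le C|\mathbb T|/\omega$.*

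(ii) *For $0\le t\le L_*$, the law at time $t$ is within $Cne^{-c_1n/2}$ of $\mu_L$ in total variation.*

*Proof.* (i) The set $G$ is stable under removing molecules. Tameness therefore follows from Proposition 6.2(i).

If $\gamma\in G'$, $|w_y|\le1$ and $m_y\le C$, then $\gamma\cup y\in G$ and $\mathsf r_y\ge c$. By Markov's inequality, the conditions on $\gamma$ have probability at least $1/2$ when $C$ is large. Now (4.1) bounds the density from below.

Removing molecules one at a time gives $|u(\gamma)|\le\sum_{y\in\gamma}\mathcal B_u(y,\gamma\setminus y)$. Thus $\mathbb E|u|\le C|\mathbb T|/\omega$ for every $b$-tame measure, in particular for $\mu_L$ and for $\nu_{T'}(\cdot\,|G)$. By Jensen's inequality,

$$
S(\mu_L|\nu_{T'})\le|\lambda|\,\mu_L(|u|)+|\lambda|\,\nu_{T'}(|u|\mid G)-\log\nu_{T'}(G)\le C|\mathbb T|/\omega .
$$

(ii) For each $N$, the density $\varrho$ of $\mu_L$ with respect to Liouville measure is proportional to $\mathbf 1_G\exp(-H/T-\lambda(E+u))$.

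On $G$, the time derivatives of $|w_i|^2$ and $m_i$ are bounded by $Cn^{3/2}$. An orbit starting in $G'$ thus stays in $G$ for $t\le1/n$. Along it, $|g|\le N\omega e^{-n}$ by Proposition 6.2(i). By (6.1) and Liouville's theorem, the total variation distance at a time $t\le1/n$ is

$$
\int\big(\varrho(\gamma)-\varrho(\gamma(t))\big)_+d\gamma\le1-\mu_L(G')+|\lambda|\,\omega e^{-n}\,\mathbb EN\le C|\mathbb T|e^{-c_1n}.
$$

The flow preserves total variation distances, so we can add up $\lceil nL_*\rceil$ such steps. ∎

### 7.2 Proof of Theorem 2.5

Write $X=\sum_i(\psi(v_i,p_i)-\bar\psi)$.

Suppose first that $L\le L_*$. Under $\nu_{T'}$, the pairs $(v_i,p_i)$ are independent given $N$. Hoeffding's inequality gives $\nu_{T'}(e^{\eta X})\le\nu_{T'}(e^{\eta^2N/2})\le e^{C\eta^2|\mathbb T|}$ for $|\eta|\le2$. By the entropy inequality, for $0<\eta\le2$,

$$
\mu_L(|X|)\le\eta^{-1}\big(S(\mu_L|\nu_{T'})+\log2+C\eta^2|\mathbb T|\big).
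$$

The choice $\eta=\omega^{-1/2}+|\mathbb T|^{-1/2}$ proves the claim at $t=0$. Since $|X|\le2N\le Cn|\mathbb T|$ at all times, Proposition 7.2(ii) extends it to $t\le L_*$.

Now let $L>L_*$, so that $L_*/2\le\ell\le L_*$. We compare the true evolution with the one in which each cube evolves as a separate torus. Put $R_0=\ell^{1/2}$ and $a=10^{-3}$, and let $t\le R_0^{a/4}$. This covers times up to $\exp(c\,\omega^{2/3})$.

Take a molecule which starts farther than $R_0$ from the faces of its cube. On each of the two tori, form the systems obtained by keeping only the molecules initially within $R_k=2^kR_0$ of it. Continue as long as $4R_k$ is at most the side of the torus, and end the list with the full system.

Two consecutive systems coincide in the ball of radius $R_k$. In both, initially $|w_i|\le\sqrt n$ and $H+N\le Cn^2R_k^3$. Here we have used $d\le3$. Since $R_0$ exceeds any power of $\omega$, Lemma A.2 applies with $R=R_k$. It also applies, with $R=R_0$, to the first systems of the two lists. Summing over $k$, the values of $(v,p)$ of our molecule in the two evolutions differ by at most $Ce^{-\kappa R_0/12}$.

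At most $Cn|\mathbb T|/R_0$ molecules start within $R_0$ of a face. Hence $X(t)$ differs from the sum of its values for the separate cubes by at most $Cn|\mathbb T|/R_0$. The first case, applied to each cube, completes the proof. ∎

## 8 The exchange rate is not smaller

We prove Theorem 2.6. The oscillators are now absent, and Lemmas 4.1 and 6.1 hold with $w=v$. Let $A=\{\cdot,F\}$, and let

$$
\Gamma_j=\int\omega'^{\,2j}\,\Gamma(d\omega')=|\mathbb T|^{-1}\,\mathbb E\sum_i(A^jf_i)^2 .
$$

**Lemma 8.1.** *We have $\Gamma_0\le C$, and $(cj)^{3j}\le\Gamma_j\le(Cj)^{3j}$ for $j\ge1$.*

*Proof.* Insert admissible couplings $q$ in both $F$ and $f_y$. On $\mathcal D_{\sigma_0}$ we have $|f_y|\le CM^2$ and $\|F\|_{\sigma_0}\le CM$. Then $j$ Cauchy estimates give $|A^jf_y|\le CM^2(CjM)^j$. The upper bounds follow from Lemma 6.1, Lemma 4.1 and (4.1).

For the lower bound, fix the positions. Then $A^jf_i$ is a polynomial of degree at most $j$ in the velocities. Its part of degree $j$ is

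$$
\sum_{l\ne i}\big((v_i-v_l)\cdot\nabla\big)^jW_L(x_i-x_l).
$$

The coefficient of $(v_l^1)^j$ is $\pm\partial_1^jW_L(x_i-x_l)$. By orthogonality of Hermite polynomials, the average of $(A^jf_i)^2$ over the velocities is at least $j!\,T^j\sum_{l\ne i}(\partial_1^jW_L(x_i-x_l))^2$.

The pair correlation function is at least $c$, by two applications of (4.1) and Jensen's inequality. Parseval's identity gives

$$
\Gamma_j\ge c\,j!\,T^jL^{-d}\sum_{k\in(2\pi/L)\mathbb Z^d}k_1^{2j}|\hat W(k)|^2 .
$$

The box $[j,j+2\pi]\times[0,2\pi]^{d-1}$ contains at least $(L/2)^d$ of these $k$. Each contributes at least $cj^{2j}e^{-Cj}$. ∎

Markov's inequality gives $\Gamma([\omega,\infty))\le\omega^{-2j}(Cj)^{3j}$. Taking $j=\lfloor\omega^{2/3}/(eC)\rfloor$ proves the upper bound of the theorem.

For the lower bound, take the smallest $j$ with $(cj)^3\ge4\omega^2$. The frequencies below $\omega$ contribute at most $\omega^{2j}\Gamma_0\le\Gamma_j/2$ to $\Gamma_j$. By the Cauchy–Schwarz inequality,

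$$
\Gamma([\omega,\infty))\ge\frac{\Gamma_j^2}{4\Gamma_{2j}}\ge e^{-Cj}.
$$

Since $j\le C\omega^{2/3}$, this proves Theorem 2.6. ∎

## Appendix A. Bounds on speeds and on propagation

The estimates here are deterministic. Assumption 2.2 is in force, and $a=10^{-3}$. We call a configuration *$\rho$-bounded* if

$$
H+N\le\rho^3,\qquad\max_i|w_i|\le\rho^{1/2},\qquad\omega\le\rho^a,\qquad L\ge\rho^{1/2}.
$$

Energy conservation bounds the speeds by $C\rho^{3/2}$. We need a power below one.

**Proposition A.1.** *For large $\rho$ and a $\rho$-bounded initial configuration, $|v_i(t)|\le2\rho^{1-a}$ for all $i$ and $0\le t\le\rho^a$.*

*Proof.* Divide $\mathbb T$ into small cubic cells of size comparable to a constant, with occupation numbers $N_\Delta$. By Assumption 2.2, $\sum N_\Delta^2\le C(H+N)$. So at all times $m_i\le C\rho^{3/2}$ and $|\dot v_i|\le C\rho^{3/2}$.

*Step 1: the oscillators.* We show that $h_i=(p_i^2+\omega^2\xi_i^2)/2$ stays below $h_*=\rho^{1.6}$. We have $|\dot h_i|\le C\rho^{3/2}|\dot\xi_i|/(1+\xi_i^2)$.

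Consider a time interval on which $h_*/2\le h_i\le h_*$. In the region $\omega^2\xi_i^2\le h_*/2$, the coordinate $\xi_i$ is monotone. Each passage through it changes $h_i$ by at most $C\rho^{3/2}$, and a complete passage takes time at least $1/\omega$. Outside it, $|\dot h_i|\le C\omega^2\rho^{0.7}$. The total change is at most $C\rho^{3/2+2a}<h_*/2$, as required.

*Step 2: the energy of one molecule.* Define

$$
\mathcal P_{ij}=(v_i\cdot\nabla_{x_i}+p_i\partial_{\xi_i})U_{ij},\qquad e_i=\tfrac12|w_i|^2+\sum_{j\ne i}U_{ij}.
$$

Then

$$
\dot e_i=\sum_{j\ne i}\mathcal P_{ji},\qquad0\le e_i-\tfrac12|v_i|^2\le2\rho^{1.6}.
$$

Only the velocities of the partners appear in $\dot e_i$. Put $P=\rho^{1-a}$. We work up to time $\rho^a$, or until some $e_i$ first reaches $2P^2$. During this time all speeds are at most $2P$.

Cut time into intervals $J$ of length $\delta=\rho^{-0.58}$, the last possibly shorter. On each, velocities change by at most $Cv_*$, where $v_*=\rho^{0.92}$. Call $j$ *slow* on $J$ if $|v_j|\le v_*$ at the start of $J$. At most $2\rho^{1.16}$ molecules are not slow.

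For every pair,

$$
\int_J|v_i-v_j|\,e^{-\kappa r_{ij}}dt\le C\delta\rho^{3/4}.\tag{A.1}
$$

Indeed, during a time $\rho^{-3/4}$ the relative velocity changes by $O(\rho^{3/4})$. The relative position thus stays within $O(1)$ of a uniform motion along a segment shorter than $L$. Each such time interval contributes $O(1)$.

*Step 3: a fast molecule outruns the energy of the slow ones.* We claim that if $|v_i|\ge P$ at some time of $J$, then

$$
\int_J\sum_{j\text{ slow}}|w_j|\,e^{-\kappa r_{ij}}dt\le C\delta\rho^{1.94}.\tag{A.2}
$$

Let $d_j(t)$ be the distance from $x_j(t)$ to the position of molecule $i$ at the start of $J$. Since $v_i$ is nearly constant and $2P\delta<L/2$, we have $\dot d_i\ge P/2$. For slow $j$ set

$$
\tilde e_j=1+\tfrac12|w_j|^2+\tfrac12\sum_{l\ne j\text{ slow}}U_{jl},\qquad\vartheta_j=e^{-\kappa|d_j-d_i|},\qquad\Theta_j=\int_{-\infty}^{d_j-d_i}e^{-\kappa|r|}dr .
$$

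The sum $Y=\sum_{j\text{ slow}}\Theta_j\tilde e_j$ lies in $[0,C\rho^3]$. Its derivative has three parts.

- The motion of the weights gives at most $(-P/2+Cv_*)\sum\vartheta_j\tilde e_j$.
- The exchange among slow molecules gives $\frac12\sum(\Theta_l-\Theta_j)\mathcal P_{jl}$. Here $|\mathcal P_{jl}|\le Cv_*e^{-3\kappa r_{jl}}$ and $|\Theta_l-\Theta_j|\le r_{jl}e^{3\kappa r_{jl}/2}\sqrt{\vartheta_j\vartheta_l}$. The square of the number of slow molecules in a cell is at most $C$ times the sum of their $\tilde e_j$. Summing over pairs of cells bounds this part by $Cv_*\sum\vartheta_j\tilde e_j$.
- The work done by the other molecules gives at most $Cv_*\rho^{1.16}\rho^{3/2}=C\rho^3/\delta$.

As $v_*\ll P$, integration gives $\int_J\sum\vartheta_j\tilde e_j\,dt\le C\rho^3/P$. Since $\vartheta_j\ge e^{-\kappa r_{ij}}$, the same bound holds for the integral of $\mathcal A=\sum_{j\text{ slow}}e^{-\kappa r_{ij}}\tilde e_j$.

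Summing over cells again gives $\sum_{j\text{ slow}}e^{-\kappa r_{ij}}\le C\mathcal A^{1/2}$. By the Cauchy–Schwarz inequality, the integrand of (A.2) is at most $C\mathcal A^{3/4}$. Hölder's inequality bounds its integral by $C\delta(\rho^3/(P\delta))^{3/4}\le C\delta\rho^{1.94}$.

*Step 4: counting fast molecules.* We use a level iteration in the manner of De Giorgi. For $0\le k\le202$ let $E_k=(1+k/202)P^2$. Let $n_k$ be the largest number of molecules having $e_i\ge E_k$ at one time.

For $k\le200$, choose a smooth $\varphi\ge0$ equal to $0$ below $E_{k+1}$ and to $1$ above $E_{k+2}$, with $|\varphi'|\le CP^{-2}$ and $|\varphi''|\le CP^{-4}$. The function $\Phi=\sum\varphi(e_i)$ vanishes initially, and

$$
\dot\Phi=\sum_{i\ne j}\varphi'(e_i)\mathcal P_{ji}.
$$

Call $i$ *active* on $J$ if $\varphi'(e_i)\ne0$ at some time of $J$. It then has $|v_i|\ge P$ at that time, and is not slow. Each $e_i$ changes on $J$ by at most $C(Pv_*+\rho^{1.6})=o(P^2)$, so at most $n_k$ molecules are active.

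By (A.2), the terms with $j$ slow contribute at most $Cn_kP^{-2}\delta\rho^{1.94}$ to the change of $\Phi$ on $J$.

In the remaining terms neither molecule is slow, and we symmetrize. We have $\nabla_{x_i}U_{ij}=-\nabla_{x_j}U_{ij}$, $|p_j|\le2\rho^{0.8}$ and $|e_i-e_j|\le2P|v_i-v_j|+2\rho^{1.6}$. Therefore

$$
|\varphi'(e_i)\mathcal P_{ji}+\varphi'(e_j)\mathcal P_{ij}|\le CP^{-2}\big(|v_i-v_j|+\rho^{0.8}\big)e^{-\kappa r_{ij}}.
$$

At most $2n_k\rho^{1.16}$ pairs contribute. By (A.1), their total is at most $Cn_kP^{-2}\delta\rho^{1.96}$.

Summing over the intervals gives

$$
n_{k+2}\le\sup\Phi\le C\rho^{-0.04+3a}n_k\le\rho^{-0.03}n_k .
$$

Since $n_0\le\rho^3$, we get $n_{202}<1$. So no $e_i$ reaches $2P^2$. ∎

**Lemma A.2.** *Let $R$ be large and $\rho=R^{1+a/2}$. Consider two $\rho$-bounded configurations, on tori of sides at least $4R$, which coincide in the ball of radius $R$ around one of the molecules. For $0\le t\le R^{a/4}$, the values of $(v,p)$ of that molecule in the two evolutions differ by at most $e^{-\kappa R/12}$.*

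*Proof.* Lift both systems to $\mathbb R^d$, with the center of the ball at the origin. By Proposition A.1, speeds are at most $2R^{1-a/2}$ and displacements are $o(R)$. Each unit cube contains at most $R^{1.6}$ molecules.

Let $I$ be the set of molecules which start in the ball. Primes refer to the second evolution. For $i\in I$ set

$$
\delta_i=R^{0.8}\big(|x_i-x_i'|+|\xi_i-\xi_i'|\big)+|v_i-v_i'|+|p_i-p_i'|,\qquad\beta_i=e^{-\kappa|x_i|}+e^{-\kappa|x_i'|},
$$

and let $\mathcal Y=\max_{i\in I}\beta_i\delta_i$. We have $|\dot\beta_i|\le CR^{1-a/2}\beta_i$. Moreover, $\dot\delta_i$ is at most $CR^{0.8}\delta_i$ plus the difference of the interaction forces on $i$.

If $|x_i-x_i'|\ge1$, this difference is at most $CR^{1.6}\le CR^{0.8}\delta_i$.

Otherwise, $\beta_i\le Ce^{\kappa|x_i-x_j|}e^{-\kappa|x_j|}$ for every $j$, and likewise with primes. A molecule $j\in I$ contributes at most

$$
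C\big(e^{-3\kappa|x_i-x_j|}+e^{-3\kappa|x_i'-x_j'|}\big)R^{-0.8}(\delta_i+\delta_j).
$$

Multiplied by $\beta_i$ and summed over $j$, this is at most $CR^{0.8}\mathcal Y$. All other molecules, including periodic images, stay at distance at least $R/2$ from the origin. Their forces, multiplied by $\beta_i$, total at most $CR^{1.6}e^{-\kappa R/2}$.

Hence $\dot{\mathcal Y}\le CR^{1-a/2}\mathcal Y+CR^{1.6}e^{-\kappa R/2}$, with $\mathcal Y(0)=0$. Gronwall's inequality gives $\mathcal Y\le e^{-\kappa R/3}$ for $t\le R^{a/4}$. The central molecule has $\beta_i\ge e^{-\kappa R/4}$, and the claim follows. ∎
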